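\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\dv}{\mathop{\rm div}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Dilaton Mass, Kaluza-Klein Gravitons, and Scale of Internal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how heavy the dilaton can be for a given scale of the internal
space. In Minkowski compactifications of Einstein gravity coupled to
scalars, gauge fields and forms, we show that the lightest scalar mass
$\mu$ and the first Kaluza-Klein graviton mass $m_1$ obey
$\mu^2<1.3\,m_1^2$. This improves the constant $4/3$, the best that the
known scattering sum rules can give. For unwarped homogeneous spaces we
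lower the constant below $8/7$, and below $1$ for up to five extra
dimensions. Moreover, we construct a stable five-dimensional vacuum with
$\mu^2>1.23\,m_1^2$, so that the optimal general constant lies between
$1.23$ and $1.30$.
\end{abstract}
\maketitle

The weakness of gravity is an old puzzle, and extra dimensions offer a
geometric answer to it. A large \cite{add} or warped \cite{rs} internal
space can separate the Planck mass from the masses of the elementary
particles. But the size and shape of that space are dynamical. They
appear in four dimensions as the dilaton and its companions, whose
masses set the range of the fifth force. So one needs to know how these
masses are tied to the scale of the internal space.

Cho, Kim, Kim, and Yoon \cite{cho} proposed that the curvature of a
group manifold of scale $L_G$ gives the dilaton the mass
$\mu\simeq1/L_G$, and used this relation to turn laboratory and
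cosmological limits on $\mu$ into limits on $L_G$. Their relation comes
from one particular potential. Recently a model-independent version has
emerged, in which the scale is measured by the mass $m_1$ of the first
Kaluza-Klein graviton. Mirbabayi and Villadoro \cite{mv} found
numerically that some scalar must have $\mu^2\le\frac43m_1^2$. Bertucci,
Bonifacio, and Hinterbichler \cite{bbh} proved this from the sum rules
of massive spin-two scattering \cite{bh,chiv} (see \cite{curved} for
other dimensions and anti-de Sitter space). The sum rules have a
solution at $4/3$, so they cannot give a smaller constant. On the other
hand, the largest ratio $\mu^2/m_1^2$ we know of in actual models is
that of Da Rold, Meg\'{\i}as, Quir\'os, and Salas \cite{drmqs}, which
approaches $1$ from below.

{\it In this Letter we show that neither $4/3$ nor $1$ is the true
limit.} With $\mu$ the mass of the lightest scalar, we prove
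\begin{equation}
\mu^2<\frac{13}{10}\,m_1^2
\label{main}
\end{equation}
for all compactifications of the class defined below. For an unwarped
homogeneous space of dimension $n$, which includes the group manifolds
of \cite{cho}, we prove
\begin{equation}
\mu^2\le\frac{8(n-1)(n+2)}{n\,(7n+10+2n/d)}\,m_1^2<\frac87\,m_1^2,
\label{hom}
\end{equation}
where $d$ is the degeneracy of the first graviton level. Finally we
exhibit a vacuum with $\mu^2>1.23\,m_1^2$.

Consider the $(4+n)$-dimensional Lagrangian $R-\mathcal L_m$. The matter
consists of scalars with an arbitrary potential (which includes the
cosmological constant), Yang-Mills fields, and Abelian forms. They have
the standard positive two-derivative kinetic terms, with coefficients
that may depend on the scalars, and no Chern-Simons terms. Let the
vacuum be
\begin{equation}
ds^2=e^{2A(y)}\big(\eta_{\mu\nu}dx^\mu dx^\nu+g_{ab}\,dy^ady^b\big),
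\end{equation}
with purely internal field strengths (space-filling ones are dualized).
The internal space M is smooth, closed, and connected. For $n=1$ it may
also be an interval between two branes with scalar potentials. Put
$f=(n+2)A$, let $\av{\cdot}$ be the average over M with weight
$e^f\sqrt g$, and define
\[
\dv V=e^{-f}\nabla_a(e^fV^a),\qquad \Delta=\dv\nabla .
\]
The squared graviton masses are the eigenvalues of $-\Delta$, with
Neumann conditions on an interval \cite{spin2}. So $m_1^2$ is the first
non-zero eigenvalue.

The scalars have no such universal equation, because they mix with the
matter. But they obey a variational principle, which we obtain by the
Hamiltonian method \cite{dt,pw}. A scalar at rest is an $O(3)$-invariant
fluctuation depending only on $x^0$ and $y$, and massive particles with
spin have no such state. So we write
\begin{align}
ds^2=e^{2A}\big[&-(1-\sigma+\alpha)(dx^0)^2+(1-\sigma)\,d\vec x^{\,2}
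\nonumber\\
&+(g_{ab}+h_{ab})Dy^aDy^b\big],
\end{align}
with $Dy^a=dy^a+V^adx^0$. Let $\Psi$ denote $\sigma$, $h_{ab}$, and the
fluctuations of the scalars and of the internal gauge potentials. The
quadratic Lagrangian has the canonical form
\begin{equation}
L_2=\cT(\dot\Psi-\delta_V)-\cU(\Psi)+\av{\alpha\,C(\Psi)}.
\label{L2}
\end{equation}
Here $V$ includes the time components of the gauge potentials, and
$\delta_V$ is the corresponding gauge variation of the vacuum. Its
metric part is $h_{ab}=2\nabla_{(a}V_{b)}+2g_{ab}V\cdot\nabla A$,
$\sigma=-2V\cdot\nabla A$. The form $-\cU$ is the second-order part of
the static action at $\alpha=0$, and
\begin{equation}
\cT=\Av{\frac{|h|^2-(\tr h)^2}{4}+\frac32\,\sigma(\tr h-\sigma)}+\cT_m,
\label{kin}
\end{equation}
where the matter part $\cT_m$ is positive.

In the gauge $V=0$ the momentum and Gauss constraints require that
$\cT(\Psi,\delta_V)=0$ for all $V$. When the matter is unperturbed this
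reads
\begin{equation}
\dv h=\nabla(\tr h-3\sigma).
\label{con}
\end{equation}
Now (\ref{L2}) is invariant under $x^0\to x^0+\xi$, which shifts
$\alpha$ by $2\dot\xi$ and $V$ by $-\nabla\xi$. This gives
$\av{\xi C(\Psi)}=\cT(\Psi,\delta_{\nabla\xi})$ and
$\cT(\delta_V,\delta_{\nabla\xi})=0$. So the Hamiltonian constraint
follows from the others, and $\delta_{\nabla\xi}$ is a residual gauge
direction. The remaining field equations say that the squared masses are
the stationary values of $\cU/\cT$ on the constraint surface. (The
Lagrange multiplier is absorbed by adding a gauge term to $\Psi$.)

A constant $\sigma$ merely rescales $x^\mu$ and drops out of $\cU$. We
remove it by requiring $\cT$-orthogonality to it,
$\av{\tr h-2\sigma}=0$. Since $\delta_{\nabla\xi}$ shifts
$\tr h-2\sigma$ by $2\Delta\xi$, we can then choose $\tr h=2\sigma$. In
this gauge $\cT=\av{\frac14|h|^2+\frac12\sigma^2}+\cT_m$ is positive. So
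every constrained $\Psi$ with $\av{\tr h-2\sigma}=0$ obeys
\begin{equation}
\cU(\Psi)\ge\mu^2\,\cT(\Psi),\qquad \cT(\Psi)\ge0 .
\label{rr}
\end{equation}

To use (\ref{rr}) we need trial deformations whose energy does not
depend on the matter. We now show that this is so when the matter fields
are held fixed and $h$ has rank one. Let $\tilde g=g+h$ and
$j=(\det\tilde g/\det g)^{1/2}$. The static action is
\begin{align}
S&=\Av{j\,(1-\sigma)^2\,\cR
+3j\,\tilde g^{ab}\partial_a\sigma\partial_b\sigma},\label{static}\\
\cR&=\tilde g^{ab}\Big[\tilde R_{ab}-2\tilde\nabla_a\tilde\nabla_bf
-\frac{n+1}{n+2}\,\partial_af\partial_bf\Big]-e^{2A}\mathcal L_m,
\nonumber
\end{align}
and the $\sigma$ equation sets $\cR=0$ in the vacuum. Let
$\Gamma^c_{ab}$ be the difference of the connections of $\tilde g$ and
$g$. Integrating by parts, we have
\begin{align}
\av{j\cR}=\Big\langle&\,jZ+(\tilde g^{ab}-g^{ab})\,\partial_af\,\partial_bj
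\nonumber\\
&+j\,\tilde g^{ab}\big(\Gamma^c_{ad}\Gamma^d_{bc}
-\Gamma^c_{ab}\Gamma^d_{dc}\big)\Big\rangle,\label{gg}\\
Z=\tilde g^{ab}\Big[&R_{ab}-\nabla_a\nabla_bf
+\frac{\partial_af\partial_bf}{n+2}\Big]-\Delta f-e^{2A}\mathcal L_m .
\nonumber
\end{align}
The terms after $jZ$ are of second order in $h$. So the field equations
say that $Z$ and $\partial Z/\partial\tilde g^{ab}$ vanish at
$\tilde g=g$. If $h$ has rank one, so has $\tilde g^{ab}-g^{ab}$. The
square of a form is an affine function of the inverse metric along such
a direction, because antisymmetry kills all higher powers. (This is the
rank-one property of minors familiar from elasticity \cite{ball}.) Hence
$Z$ vanishes identically, and the matter disappears from (\ref{gg}).

The first variation of $\cR$ is $\dv(\dv h-\nabla\tr h)$, which equals
$-3\Delta\sigma$ by (\ref{con}). Expanding (\ref{static}) and
(\ref{gg}), we obtain
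\begin{align}
\cU=\Big\langle&\,3|\nabla\sigma|^2+\frac14|\nabla h|^2
-\frac12\nabla_ch_{ab}\nabla^bh^{ac}\nonumber\\
&-\frac14|\nabla\tr h|^2+\frac12\dv h\cdot\nabla\tr h\Big\rangle .
\label{pot}
\end{align}
On an interval our trial fields will have $h=\partial_y\sigma=0$ at the
ends. The brane and Gibbons-Hawking terms then cancel the boundary term
of (\ref{static}) by the junction condition, and (\ref{pot}) is
unchanged.

The constraint (\ref{con}) is a conservation law, so we solve it with
the stress tensor of an auxiliary field $u$ on M. Let $u$ be a critical
point of
\begin{equation}
I_\nu(u)=\av{u^2K(t)},\qquad t=\frac{|\nabla u|^2}{\nu\,u^2},
\label{aux}
\end{equation}
where $K''\le0$ and $(tK')'>0$, and choose the unit of length so that
$\nu=1$. Then
\begin{equation}
\dv(K'\nabla u)=u\,(K-tK'),\qquad \av{u^2K}=0 .
\label{el}
\end{equation}
Define
\begin{gather}
h_{ab}=K'\,\partial_au\,\partial_bu,\qquad \rho=\tr h=u^2\,tK',\nonumber\\
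\ve=\rho-\tfrac12u^2K,\qquad 3\sigma=\ve+{\rm const}.
\label{trial}
\end{gather}
By (\ref{el}) we have $\dv h=\frac12\nabla(u^2K)=\nabla(\rho-\ve)$,
which is (\ref{con}). For $K=t-1$ the field $u$ is a graviton wave
function, and $h$ is the tensor used in the geometric bootstrap
\cite{bh}. The new freedom is the choice of a non-linear $K$.

Write $h_{ab}=\rho\,\hat n_a\hat n_b$, where $\hat n$ is the unit normal
to the level sets of $u$. Let $\kappa=\nabla_{\hat n}\hat n$, and let
$\nabla_\perp$ be the gradient along the level sets. Since their second
fundamental form is symmetric,
\begin{align*}
\tfrac12\nabla_ch_{ab}\nabla^bh^{ac}&-\tfrac14|\nabla h|^2
+\tfrac14|\nabla\rho|^2\\
&=\tfrac12(\partial_{\hat n}\rho)^2+\rho\,\kappa\cdot\nabla\rho .
\end{align*}
The tangential part of (\ref{con}) is
$\rho\kappa=\nabla_\perp(\rho-\ve)$. So (\ref{pot}) becomes
\[
6\,\cU=\av{\nabla\ve\cdot\nabla(2\ve-3\rho)
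-3\nabla_\perp\rho\cdot\nabla_\perp(\rho-2\ve)} .
\]
The last term can only lower $\cU$, because
\[
\nabla_\perp\rho\cdot\nabla_\perp(\rho-2\ve)
=-u^4\,(tK')'\,tK''\,|\nabla_\perp t|^2\ge0 .
\]
We fix the constant in (\ref{trial}) by $\av{\rho-2\sigma}=0$ and use
$\av{\ve}=\av{\rho}$. Then (\ref{kin}) and (\ref{rr}) give
\begin{gather}
\mu^2\,\cN\le\av{\nabla\ve\cdot\nabla(2\ve-3\rho)},\label{master}\\
\cN=6\cT=\av{\ve\,(3\rho-\ve)}+\tfrac14\av{\rho}^2\ge0 .\nonumber
\end{gather}
This is our basic inequality. It involves only the weighted geometry of
M, whatever stabilizes it.

Suppose first that $A$ is constant and M is homogeneous. Take $K=t-1$
and $\nu=m_1^2=1$, so that $\rho=|\nabla u|^2$ and $\ve=(\rho+u^2)/2$.
Then (\ref{master}) reads
\begin{align}
&\frac{\mu^2}{4}\Big[\av{5\rho^2+4\rho u^2-u^4}+\av{\rho}^2\Big]
\nonumber\\
&\quad\le\Av{-|\nabla\rho|^2-\frac12\nabla\rho\cdot\nabla u^2
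+\frac12|\nabla u^2|^2}.
\label{lin}
\end{align}
Let $\psi_1,\dots,\psi_d$ be an orthonormal basis of the first level. We
put $u=d^{-1/2}\sum\xi_i\psi_i$ and average (\ref{lin}) over independent
standard Gaussian numbers $\xi_i$.

Homogeneity gives $\sum\psi_i^2=d$. So at each point $u$ has unit
variance and is independent of $\nabla u$. The covariance $\gamma$ of
$\nabla u$ has unit trace, and $\omega=\tr\gamma^2$ is a constant with
$1/n\le\omega\le1$. The averages of $\rho^2$, $\rho u^2$, $u^4$,
$\av{\rho}^2$, and $|\nabla u^2|^2$ are $1+2\omega$, $1$, $3$, $1+2/d$,
and $4$. Next, $\av{\nabla\rho\cdot\nabla u^2}=-2\av{\rho(\rho-u^2)}$
has average $-4\omega$. By the Schwarz inequality the average of
$\av{|\nabla\rho|^2}$ is therefore at least $4\omega^2$. Hence
\begin{equation}
\frac{\mu^2}{m_1^2}\le\frac{8(1-\omega)(1+2\omega)}{7+10\omega+2/d}.
\end{equation}
The right side decreases on $0\le\omega\le1$, and $\omega=1/n$ gives
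(\ref{hom}).

This has two consequences. First, for $n=2,3,4,5$ the ratio is below
$2/3$, $80/93$, $18/19$, $224/225$. So in these dimensions some scalar
is always lighter than the first Kaluza-Klein graviton. For the round
$S^2$ the bound is $12/19$, to be compared with the value $1/2$ in the
flux vacuum \cite{rss,bbh}. Second, the $S^3$ of \cite{cho} has radius
$2L_G$, so that $m_1^2=3/(4L_G^2)$. The mass $\mu=1/L_G$ proposed there
sits exactly at $\mu^2=\frac43m_1^2$. But (\ref{hom}) with $d=4$ gives
\begin{equation}
\mu^2\le\frac{32}{39}\,m_1^2,\qquad
\mu L_G\le\sqrt{8/13}\simeq0.78 .
\label{s3}
\end{equation}
So no matter of our class can make the lightest scalar on this space as
heavy as $1/L_G$.

We now turn to a general M. Suppose that $\nu\le m_1^2$, so that
$m_1\ge1$ in our units. For constant $\beta$ the function
$w=\rho+\beta u^2K$ has mean $\av{\rho}$. The definition of $m_1$ then
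gives $\av{w^2}-\av{\rho}^2\le\av{|\nabla w|^2}$. So for any $c>0$ and
any continuous piecewise linear $G(t)$, (\ref{master}) implies
\begin{align}
(\mu^2-c)\,\cN\le{}&\av{Q},\label{Q}\\
Q={}&\nabla\ve\cdot\nabla(2\ve-3\rho)-c\,\ve(3\rho-\ve)\nonumber\\
&+\frac c4\big(|\nabla w|^2-w^2\big)+\dv(u^3GK'\nabla u).\nonumber
\end{align}
With $v=\nabla u/u$ and $|v|^2=t$, the last term is, by (\ref{el}),
\[
u^4\big[(K+2tK')\,G+K'G'\,v\cdot\nabla t\big].
\]
If $\av{Q}<0$, then (\ref{Q}) forces $\cN>0$ and $\mu^2<c$.

For example, the choice $K=t-1$, $c=4/3$, $\beta=1/2$, $G=7t/3+7/27$
gives $Q\le-u^4(t-1/3)^2/12$. This recovers the bound of \cite{mv,bbh},
and shows that the obstacle to improving it lies at $t=1/3$. So we
deform $K$ in a range which contains that point. Take $c=1.3$,
$\beta=0.4$, and
\begin{align}
t\ge0.7:\quad&K=t-1,\nonumber\\
&G=2.26\,t+0.255,\nonumber\\
t=0.7\,r^8\le0.7:\quad&K=0.8\,r^7-1.1,\nonumber\\
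&G=2.19\,t+0.304 .
\label{KG}
\end{align}
In the second range $K'=1/r$, so $K$, $K'$, and $G$ are continuous. To
keep (\ref{el}) uniformly elliptic, we replace $K$ for $t<t_0$ by its
tangent at $t_0$, with $t_0$ small. The resulting $K$ is concave, has
$(tK')'>0$, and satisfies
\begin{equation}
t-1.1\le K(t)\le t-1 .
\label{sand}
\end{equation}

We must show that a critical point exists for some $\nu\le m_1^2$.
Consider the paths from $u=-1$ to $u=1$ on the sphere $\av{u^2}=1$. Let
$\Lambda(\nu)$ be the infimum over these paths of the maximum of
$I_\nu$. Every path contains a function of zero mean, and
$\cos\theta+\psi_1\sin\theta$ is one such path. So (\ref{sand}) gives
\[
m_1^2/\nu-1.1\le\Lambda(\nu)\le m_1^2/\nu-1 .
\]
Since $\Lambda$ is continuous, it vanishes at some $\nu\le m_1^2$, while
$I_\nu(\pm1)=K(0)<0$.

The integrand of (\ref{aux}) is homogeneous of degree two in
$(u,\nabla u)$, has bounded second derivatives, and is uniformly convex
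in $\nabla u$. So the Palais-Smale condition holds, and the mountain
pass theorem \cite{struwe} gives a critical point on the sphere at level
zero. By homogeneity its Lagrange multiplier equals this level, so it
solves (\ref{el}), with Neumann conditions on an interval. Elliptic
regularity \cite{lu} puts $u$ in $C^1\cap H^2$. Thus $h$, $\ve$, $w$,
and $u^2G$ lie in $H^1$, and the identities above hold almost
everywhere.

It remains to check the sign of $Q$. The decimals in (\ref{Qout}) and
(\ref{Qin}) are exact. For $t\ge0.7$ we have $\ve=u^2(t+1)/2$ and
$w=u^2(1.4\,t-0.4)$. With $X=\nabla(u^2t)/u^2$,
\begin{align}
Q/u^4={}&-0.363\,|X|^2+0.532\,v\cdot X\nonumber\\
&-0.002\,t^2-0.223\,t+0.018 .
\label{Qout}
\end{align}
The first line is at most $0.195\,t$. So
$Q/u^4\le-0.002\,t^2-0.028\,t+0.018$, which is negative for $t\ge0.7$.

For $t_0\le t\le0.7$ we have $\rho=0.7\,u^2r^7$,
$\ve=u^2(0.3\,r^7+0.55)$, and $w=u^2(1.02\,r^7-0.44)$. Now put
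$X=\nabla(u^2r^7)/u^2$, so that $K'\nabla t=0.8\,(X-2r^7v)$. Then
\begin{align}
Q/u^4={}&-0.11187\,|X|^2+0.17856\,v\cdot X\nonumber\\
&+(0.26268+1.314\,r^7)\,t-1.04013\,r^{14}\nonumber\\
&-0.11198\,r^7-0.00407 .
\label{Qin}
\end{align}
The first line is at most $0.07126\,t$. Rounding upwards, we find
\begin{gather*}
Q/u^4\le r^7p(r)-0.004,\\
p(r)=0.92\,r^8-1.04\,r^7+0.234\,r-0.1119 .
\end{gather*}
The polynomial $p$ is concave below $r_*=39/46$ and convex above it.

On $[0,r_*]$ its tangent at $r=0.8$ gives $p\le0.131\,(0.89-r)$. So
$r^7p\le0.131\,(0.89/8)^8\,7^7<0.003$ there, and $p(r_*)<0.006$. On
$[r_*,0.9]$ convexity and $p(0.9)<0$ give $p<0.006$, while $r^7<1/2$. On
$[0.9,1]$ convexity gives $p\le p(1)=0.0021$. Thus $Q\le-0.001\,u^4$ in
the whole range.

Finally, for $t<t_0$ the slope $K'$ is constant. As $t_0\to0$ we have
$t\to0$, $tK'\to0$, and $K\to-1.1$ uniformly in this range. With
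$X=\nabla\rho/u^2$,
\[
Q/u^4=-0.363\,|X|^2+O(\sqrt{t_0})\,|X|-0.00407+o(1),
\]
which is negative for small $t_0$. Where $u=0$ we multiply out
(\ref{Qout}) and again find $Q\le0$. So $\av{Q}<0$, and
$\mu^2<1.3\,\nu\le1.3\,m_1^2$. This proves (\ref{main}).

One may ask how far (\ref{main}) is from the best possible bound. To see
this, take $n=1$, $g_{yy}=1$, and
\begin{equation}
b=e^{-A}=\cosh^{3/2}y,\qquad |y|\le\ell .
\end{equation}
With $\tau=\tanh y$ we have $b'/b=\frac32\tau$ and
$q\equiv b''/b=\frac34(2+\tau^2)$. For
$\mathcal L_m=(\partial\phi)^2+P(\phi)$ one Einstein equation reads
$\phi'^2=3q$. Since $q>0$, the field $\phi$ is monotonic, and the other
Einstein equation defines a smooth potential $P$. The junction
conditions fix the values and slopes of the brane potentials
\cite{dfgk}, and we take their second derivatives to be large, as in the
Goldberger-Wise mechanism \cite{gw}. The geometry is regular, and both
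ends are orbifold planes of negative tension, like the infrared brane of
\cite{rs}.

In the stiff limit the whole scalar spectrum is given by \cite{cgk}
(Eqs.~(2.18) and (2.20) of \cite{drmqs}, in conformal coordinates)
\begin{equation}
-\Big(\frac bq\,Y'\Big)'+2b\,Y=\mu^2\,\frac bq\,Y,\qquad Y'(\pm\ell)=0 .
\label{mode}
\end{equation}
We bound it from below by Barta's method \cite{barta}. For any $W$ which
vanishes at the ends,
\begin{gather*}
\int\frac bq\big(Y'^2+2qY^2\big)=\int\frac bq\big[(Y'+WY)^2+E\,Y^2\big],\\
E=2q+W'+\Big(\frac{b'}b-\frac{q'}q\Big)W-W^2,
\end{gather*}
so that $\mu^2\ge\min E$. For $W=\frac4{15}\tau(5+\tau^2)$ and
$x=\tau^2$ we find
\begin{equation}
E=\frac{13}3-\frac{x\,(130-495x+324x^2+32x^3)}{450\,(2+x)} .
\end{equation}
The bracket in the numerator is at most $130-495x+356x^2$. This is
negative for $3/8\le x\le1$, and at most $130-361x$ for $x\le3/8$. So
the numerator is less than $12$, and $E>4.32$.

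To make $W$ vanish at the ends, we multiply it by a factor which falls
linearly from $1$ to $0$ on $\ell/2\le|y|\le\ell$. In that region
$E=\frac92+\frac32|W|-W^2+O(1/\ell)$ with $|W|\le1.6$, so
$E\ge4.34-O(1/\ell)$. Hence $\mu^2\ge4.32$ for large $\ell$, and in
particular the vacuum is stable.

For the graviton we use the odd trial function $\sinh y$ with the weight
$e^f=\cosh^{-9/2}y$. This gives
\[
m_1^2\le\frac{\int_{-\ell}^{\ell}\cosh^{-5/2}y\,dy}
{\int_{-\ell}^{\ell}\sinh^2y\,\cosh^{-9/2}y\,dy}
\ \longrightarrow\ \frac72\qquad(\ell\to\infty).
\]
Since $4.32/3.5>1.234$, every sufficiently long interval has
$\mu^2>1.23\,m_1^2$. In this vacuum all the scalars are heavier than the
first Kaluza-Klein graviton. So the bound $\mu<m_1$, proved in
\cite{drmqs} for exponential superpotentials, does not extend to general
five-dimensional models.

To summarize, let $c_*$ be the supremum of $\mu^2/m_1^2$ over our class
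of compactifications. It was known that $1\le c_*\le4/3$, and we have
shown that
\begin{equation}
1.23<c_*\le1.30 .
\end{equation}
This fixes the largest possible value of $\mu/m_1$ between $1.109$ and
$1.141$. We have not determined $c_*$ exactly. For the homogeneous
spaces of the original Kaluza-Klein unification the stronger bound
(\ref{hom}) holds.

Three remarks are in order. \\
1. The bound of \cite{mv,bbh} needs no higher-dimensional geometry, and
it guarantees that the light scalar couples to the first graviton. Ours
uses the geometry, and concerns the lightest scalar whatever its
couplings. It shows that the extremal solution of the sum rules cannot
be approached by the full spectrum of any compactification in our class.
We have not treated Chern-Simons terms, Casimir energy, or localized
sources for $n>1$. \\
2. Our bounds turn a lower limit on $\mu$ into an upper limit on the
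scale of the internal space. Torsion balances require a Yukawa force of
gravitational strength to have a range below $38.6~\mu{\rm m}$
\cite{lee}. If the lightest scalar couples with that strength,
(\ref{s3}) gives $L_G<31~\mu{\rm m}$ for $S^3$. There is no general
inequality in the other direction, since a weakly stabilized dilaton is
light at any scale \cite{gw}. So the step from the cosmological limit on
$\mu$ to $L_G>10^{-9}~{\rm m}$ in \cite{cho} depends on the model. \\
3. We have treated the internal space as physical. In the reduction by
isometry advocated in \cite{cho}, the Kaluza-Klein gravitons and the
non-invariant scalars are discarded, and our bounds need not apply to
the fields that remain.

\begin{thebibliography}{99}
\bibitem{add} N. Arkani-Hamed, S. Dimopoulos, and G. Dvali,
Phys. Lett. B {\bf 429}, 263 (1998).
\bibitem{rs} L. Randall and R. Sundrum,
Phys. Rev. Lett. {\bf 83}, 3370 (1999).
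\bibitem{cho} Y. M. Cho, J. H. Kim, S. W. Kim, and J. H. Yoon,
arXiv:0708.2590.
\bibitem{mv} M. Mirbabayi and G. Villadoro, arXiv:2603.09817.
\bibitem{bbh} F. Bertucci, J. Bonifacio, and K. Hinterbichler,
arXiv:2608.05273.
\bibitem{bh} J. Bonifacio and K. Hinterbichler, JHEP {\bf 12} (2019) 165;
JHEP {\bf 10} (2020) 069.
\bibitem{chiv} R. S. Chivukula, D. Foren, K. A. Mohan, D. Sengupta, and
E. H. Simmons, arXiv:1910.06159; arXiv:2206.10628.
\bibitem{curved} {\it Massive Graviton Sum Rules in Curved Spacetimes},
arXiv:2612.38006.
\bibitem{drmqs} L. Da Rold, E. Meg\'{\i}as, M. Quir\'os, and L. Salas,
arXiv:2611.25473.
\bibitem{spin2} C. Cs\'aki, J. Erlich, T. J. Hollowood, and Y. Shirman,
Nucl. Phys. B {\bf 581}, 309 (2000); C. Bachas and J. Estes,
JHEP {\bf 06} (2011) 005.
\bibitem{dt} M. R. Douglas and G. Torroba, arXiv:0805.3700.
\bibitem{pw} K. Prabhu and R. M. Wald,
Commun. Math. Phys. {\bf 340}, 253 (2015).
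\bibitem{ball} J. M. Ball, Arch. Ration. Mech. Anal. {\bf 63}, 337 (1977).
\bibitem{rss} S. Randjbar-Daemi, A. Salam, and J. Strathdee,
Nucl. Phys. B {\bf 214}, 491 (1983).
\bibitem{struwe} M. Struwe, {\it Variational Methods}
(Springer, 2008), Ch. II.
\bibitem{lu} O. A. Ladyzhenskaya and N. N. Ural'tseva, {\it Linear and
Quasilinear Elliptic Equations} (Academic Press, 1968), Ch. 4.
\bibitem{dfgk} O. DeWolfe, D. Z. Freedman, S. S. Gubser, and A. Karch,
Phys. Rev. D {\bf 62}, 046008 (2000).
\bibitem{gw} W. D. Goldberger and M. B. Wise,
Phys. Rev. Lett. {\bf 83}, 4922 (1999).
\bibitem{cgk} C. Cs\'aki, M. L. Graesser, and G. D. Kribs,
Phys. Rev. D {\bf 63}, 065002 (2001).
\bibitem{barta} J. Barta, C. R. Acad. Sci. Paris {\bf 204}, 472 (1937).
\bibitem{lee} J. G. Lee, E. G. Adelberger, T. S. Cook, S. M. Fleischer,
and B. R. Heckel, Phys. Rev. Lett. {\bf 124}, 101101 (2020).
\end{thebibliography}
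\end{document}
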